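\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D^2}

\begin{document}

\title[The limit of the conformal Steklov spectrum]{A short proof of the limit formula for the conformal Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal Steklov eigenvalue $\sigma_k^*(\Sigma,c)$ of a compact surface with boundary is the least upper bound of the $k$-th normalized Steklov eigenvalue in the conformal class $c$. Medvedev computed its limit along a degenerating sequence of conformal classes, using the existence of maximal metrics and the bubbling of harmonic maps with free boundary. We prove his formula, for all $k$ and all surfaces, by a direct comparison of quadratic forms. The main step is a localization inequality, obtained by minimizing a scalar functional, which makes any analysis of concentration unnecessary. The same inequality shows in a few lines that $\inf_c\sigma_k^*(\Sigma,c)=2\pi k$, with an explicit rate of convergence.
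\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Sigma$ be a compact connected surface, orientable or not, with non-empty smooth boundary. The \textit{Steklov eigenvalues}
$$
0=\sigma_0(g)<\sigma_1(g)\leq\sigma_2(g)\leq\ldots
$$
of a metric $g$ on $\Sigma$ are the numbers $\sigma$ for which a non-zero harmonic function satisfies $\partial u/\partial n=\sigma u$ on $\partial\Sigma$. Writing $L_g$ for length, one defines the \textit{$k$-th conformal Steklov eigenvalue} of a conformal class $c$ by
$$
\sigma_k^*(\Sigma,c)=\sup_{g\in c}\sigma_k(g)L_g(\partial\Sigma).
$$
It is finite (see \cite{Ko}). The disc $\D$ has only one conformal class up to diffeomorphism, and its conformal eigenvalues are known. The upper bound in the next statement is due to Hersch, Payne and Schiffer, and its sharpness to Girouard and Polterovich.

\begin{theorem}[\cite{HPS,GP}]\label{disc}
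For every $k\geq 0$ one has $\sigma_k^*(\D)=2\pi k$.
\end{theorem}

When a sequence $\{c_n\}$ degenerates, some geodesics of the constant curvature representatives of $c_n$ shrink to points. What remains is a compact, possibly disconnected, surface $\widehat{\Sigma_\infty}$ with a conformal class $c_\infty$. The definitions are recalled in Section~\ref{geometry}. Our purpose is to give a short proof of the following theorem of Medvedev.

\begin{theorem}[{\cite[Theorem 1.4]{Me}}]\label{main}
Let $c_n\to c_\infty$ be a degenerating sequence of conformal classes on $\Sigma$. Suppose that $s_1$ of the collapsing geodesics are boundary components and $s_2$ are arcs with both ends on $\partial\Sigma$. Let $\Sigma_1,\ldots,\Sigma_m$ be those components of $\widehat{\Sigma_\infty}$ which have non-empty boundary. Then for every $k$
\begin{equation}\label{limit}
\lim_{n\to\infty}\sigma_k^*(\Sigma,c_n)=\max\Big(\sum_{i=1}^m\sigma^*_{k_i}(\Sigma_i,c_\infty)+\sum_{i=1}^{s_1+s_2}\sigma^*_{r_i}(\D)\Big),
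\end{equation}
the maximum being over the integers $k_i,r_i\geq0$ with $\sum k_i+\sum r_i=k$.
\end{theorem}

\begin{remark}
Interior closed geodesics, one-sided or two-sided, may collapse as well. The surface $\widehat{\Sigma_\infty}$ may have closed components, and $m$ may be zero. For the cylinder and the M\"obius band the right hand side of \eqref{limit} is $2\pi k$.
\end{remark}

In \cite{Me} formula \eqref{limit} is used to compute $I_k^\sigma(\Sigma)=\inf_c\sigma_k^*(\Sigma,c)$, the Steklov counterpart of the Friedlander--Nadirashvili invariant \cite{FN}. We recover this result, \cite[Theorem 1.5]{Me}, in a quantitative form.

\begin{theorem}\label{invariant}
Let $\Sigma$ have $l$ boundary components. Suppose that for some $g\in c$ they have disjoint collars isometric to $[0,T]\times\mathbb S^1$, where $\mathbb S^1=\mathbb R/2\pi\mathbb Z$. Then
$$
2\pi k\leq\sigma_k^*(\Sigma,c)\leq 2\pi k+\frac{2\pi l}{T}.
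$$
Moreover, $I^\sigma_k(\Sigma)=2\pi k$ for every $\Sigma$.
\end{theorem}

\subsection{Discussion}
The difficult half of \eqref{limit} is the inequality $\leq$. Its proof in \cite{Me} follows Petrides \cite{Pe} and the treatment of closed surfaces by Karpukhin and Medvedev \cite{KM}. Under a gap assumption, the existence theorem of \cite{Pe} provides a maximal metric in each $c_n$, induced by a harmonic map with free boundary. Multiplicity bounds fix the dimension of the target. The bubbling theorem of \cite{LP} and a decomposition of the collars into scales then describe the limit. The case without a gap is handled by induction on $k$. For a fixed conformal class, Vinokurov \cite{V1,V2} has since simplified both the existence theory and the construction of the bubble tree, but a bubbling analysis remains part of the argument.

None of these tools is used below. The natural approach to the upper bound is to multiply eigenfunctions $u$ of the pieces of $\Sigma$ by a cut-off function $\chi$ of small energy. The obstacle is the error $\int u^2|\nabla\chi|^2$, which is hard to control when the boundary measure concentrates. In Lemma~\ref{key} we replace $\chi$ by the solution $\varphi$ of a boundary problem of logistic type. The error then cancels exactly, at the price of a small decrease of the measure. The resulting inequality holds for every boundary density, however concentrated, so there is no need to pass to a limit of measures or of eigenfunctions.

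Several ingredients are borrowed. Eigenvalues of measures are studied in \cite{GNY,Ko}, and the reformulation of eigenvalue maximization through the index of a Schr\"odinger form is used in \cite{GNS,KNPP}. The identity behind the cancellation is the classical ground state representation (see \cite{FSW}). The closest relative of Lemma~\ref{key} known to us is the theorem of Grigor'yan, Nadirashvili and Sire \cite{GNS}, who replace a signed potential by a non-negative one without raising the index or lowering the integral. They optimize over potentials under an eigenvalue constraint, whereas we minimize over a single function. Choosing a neck of small mass by averaging is a standard device. For the inequality $\geq$ we keep the usual gluing strategy of \cite{CE,KM,Me}, and shorten it by an explicit extension operator in the spirit of \cite{RT}.

Apart from elementary facts about Sobolev spaces, the proofs use isothermal coordinates, the uniformization of the disc and Theorem~\ref{disc}. The last of these serves only to identify the constant $2\pi k$.

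\subsection*{Plan of the paper}
Section~\ref{analysis} contains the analysis: the localization lemma, an upper bound obtained by cutting and a lower bound obtained by gluing. Section~\ref{geometry} describes degenerating sequences. Theorems~\ref{main} and~\ref{invariant} are proved in Sections~\ref{proofmain} and~\ref{proofinvariant}.

\section{Analytic background}\label{analysis}

\subsection{Weights and their index}
Let $M$ be a compact surface with a conformal class, which we often omit from the notation. The energy $E_A(u)=\int_A|\nabla u|^2dv$ depends only on this class. We write $E=E_M$. A \textit{weight} on $M$ is a measure $\mu=\rho\,ds$ on $\partial M$ with $0\leq\rho\in L^\infty(\partial M)$, and $|\mu|$ is its total mass. Put
$$
Q_\mu(u)=E(u)-\int u^2d\mu,\qquad u\in H^1(M).
$$
The index of a quadratic form is the largest dimension of a subspace on which it is negative definite. The index of $Q_\mu$ is denoted by $\ind\mu$. It is finite, since the trace $H^1(M)\to L^2(\partial M)$ is compact.

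We compare indices in the following way. Let $Q$ be a quadratic form, let $X$ be a linear map from $C^\infty(M)$ to its domain, and let $\lambda>0$. Then
\begin{equation}\label{compare}
Q(Xu)\leq\lambda Q_\mu(u)\ \text{ for all }u\in C^\infty(M)\quad\Longrightarrow\quad \ind\mu\leq\ind Q.
\end{equation}
Indeed, by density $Q_\mu$ is negative definite on a subspace of $C^\infty(M)$ of dimension $\ind\mu$. The map $X$ is injective on this subspace, and $Q$ is negative definite on its image.

\begin{lemma}\label{weights}
If $M$ is connected and $\partial M\neq\varnothing$, then for every $k\geq0$
$$
\sigma_k^*(M)=\sup\{|\mu|:\ \mu\text{ is a weight on }M,\ \ind\mu\leq k\}.
$$
\end{lemma}

\begin{proof}
Since $Q_\mu(1)=-|\mu|$, both sides vanish for $k=0$. Let $k\geq1$. By the min-max principle, $\ind(\lambda\,ds_g)\leq k$ if and only if $\lambda\leq\sigma_k(g)$. Every smooth positive weight is the boundary length element of a metric in the class. So the formula holds if only smooth positive weights are allowed.

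Now let $\mu=\rho\,ds\neq0$ be any weight with $\ind\mu\leq k$. Let $V$ be the $Q_\mu$-orthogonal complement of a maximal negative definite subspace. Then $V$ has codimension at most $k$, and $Q_\mu\geq0$ on $V$. The trace embedding $H^1(M)\to L^4(\partial M)$ and the Poincar\'e inequality give a constant $C=C(M,\mu)$ such that
$$
\|u\|^2_{L^4(\partial M)}\leq C\Big(E(u)+\int u^2d\mu\Big)\leq 2CE(u),\qquad u\in V.
$$
Choose a smooth $\rho'>0$ with $\|\rho'-\rho\|_{L^2}\leq\varepsilon$. Then $\int u^2\rho'ds\leq(1+2C\varepsilon)E(u)$ on $V$. Hence the smooth positive weight $(1+2C\varepsilon)^{-1}\rho'ds$ has index at most $k$. Its mass tends to $|\mu|$ as $\varepsilon\to0$.
\end{proof}

For connected surfaces $M_1,\ldots,M_q$ with non-empty boundaries we set
$$
S_k(M_1,\ldots,M_q)=\max_{k_1+\dots+k_q=k}\ \sum_{i=1}^q\sigma^*_{k_i}(M_i).
$$
As $\sigma_j^*$ is non-decreasing in $j$, the maximum does not change if we allow $\sum k_i\leq k$.

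\subsection{Localization}
A \textit{domain} $A\subset M$ is a compact, possibly disconnected, subsurface cut out by finitely many disjoint smooth curves, each of them closed or ending transversally on $\partial M$. Let $H_0^1(A)$ be the space of functions in $H^1(M)$ which vanish almost everywhere outside $A$. No condition is imposed on $A\cap\partial M$. We write $\ind(\mu,A)$ for the index of $Q_\mu$ on $H_0^1(A)$. If the domains $A_i$ have disjoint interiors, then the spaces $H_0^1(A_i)$ are $Q_\mu$-orthogonal, and so
\begin{equation}\label{additive}
\sum_i\ind(\mu,A_i)\leq\ind\mu.
\end{equation}

Let $\kappa\geq1$. A \textit{$\kappa$-embedding} of $A$ into a surface $M'$ is a smooth embedding $f\colon A\to M'$ such that
$$
f(A\cap\partial M)\subset\partial M'\quad\text{and}\quad E_A(u\circ f)\leq\kappa E_{f(A)}(u)\ \text{ for all }u\in C^\infty(M').
$$
A conformal embedding which satisfies the first condition is a $1$-embedding. A $\kappa$-embedding pushes weights carried by $A$ forward to weights on $M'$.

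The next lemma is the main step of the paper.

\begin{lemma}\label{key}
Let $A\subset\Sigma$ be a domain with a $\kappa$-embedding $f$ into a connected surface $M$ with non-empty boundary. Let $\mu$ be a weight on $\Sigma$ and $j=\ind(\mu,A)$. Then every $\chi\in H_0^1(A)$ with $0\leq\chi\leq1$ satisfies
$$
\int\chi^2d\mu-E(\chi)\leq\kappa\,\sigma_j^*(M).
$$
\end{lemma}

\begin{proof}
Fix $p>2$ and consider the functional
$$
J(\varphi)=Q_\mu(\varphi)+\frac2p\int|\varphi|^pd\mu,\qquad\varphi\in H_0^1(A).
$$
The function $\frac2p|x|^p-x^2$ is even and increases for $x\geq1$. Therefore replacing $\varphi$ by $\min(|\varphi|,1)$ does not increase $J$, and there is a minimizing sequence with values in $[0,1]$. It is bounded in $H^1$, because $J\geq E-|\mu|$. By the weak lower semicontinuity of $E$ and the compactness of the trace, $J$ has a minimizer $\varphi$ with $0\leq\varphi\leq1$. Its Euler--Lagrange equation is
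\begin{equation}\label{EL}
\int_\Sigma\langle\nabla\varphi,\nabla\psi\rangle\,dv=\int(\varphi-\varphi^{p-1})\psi\,d\mu\qquad\text{for all bounded }\psi\in H^1_0(A).
\end{equation}

Put $\nu=\varphi^p\mu$. This is a weight carried by $A$. For a smooth function $w$ on $A$ we have
$$
|\nabla(\varphi w)|^2=\varphi^2|\nabla w|^2+\langle\nabla\varphi,\nabla(\varphi w^2)\rangle.
$$
Integrating this and using \eqref{EL} with $\psi=\varphi w^2$, we obtain
\begin{equation}\label{ground}
Q_\mu(\varphi w)=\int_A\varphi^2|\nabla w|^2dv-\int w^2d\nu.
\end{equation}

First take $w=u\circ f$ with $u\in C^\infty(M)$, and let $\nu'=\kappa^{-1}f_*\nu$. Since $\varphi^2\leq1$, identity \eqref{ground} gives
$$
Q_\mu\big(\varphi\cdot(u\circ f)\big)\leq\kappa\,Q_{\nu'}(u).
$$
The function $\varphi\cdot(u\circ f)$ belongs to $H_0^1(A)$, so $\ind\nu'\leq j$ by \eqref{compare}. Lemma~\ref{weights} now shows that $|\nu|\leq\kappa\,\sigma_j^*(M)$.

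Next take $w=1$ in \eqref{ground}. By the minimality of $\varphi$,
$$
-|\nu|=Q_\mu(\varphi)\leq J(\varphi)\leq J(\chi)\leq Q_\mu(\chi)+\frac2p|\mu|.
$$
Thus $-Q_\mu(\chi)\leq\kappa\,\sigma_j^*(M)+\frac2p|\mu|$. It remains to let $p\to\infty$.
\end{proof}

\subsection{Cutting}
Lemma~\ref{key} and an average over the position of the cut give an upper bound.

\begin{proposition}\label{cutting}
Let $T>4$ and let $t\colon\Sigma\to[0,T]$ be a Lipschitz function. Suppose that for each $a\in(0,T)$ the level set $\{t=a\}$ cuts $\Sigma$ into domains, and that those which meet $\partial\Sigma$ can be listed as $A_1,\ldots,A_q$ so that $A_i$ has a $\kappa$-embedding into $M_i$. Here the surfaces $M_i$ do not depend on $a$. Then
$$
\Big(1-\frac2{\sqrt T}\Big)\sigma_k^*(\Sigma,c)\leq\kappa\,S_k(M_1,\ldots,M_q)+\frac{2E(t)}{T^{3/2}}.
$$
\end{proposition}

\begin{proof}
Write $S=S_k(M_1,\ldots,M_q)$ and let $\mu$ be a weight with $\ind\mu\leq k$. For $a\in(0,T)$ put
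$$
\chi_a=\min\big(1,|t-a|/\sqrt T\big),\qquad B_a=\{|t-a|<\sqrt T\}.
$$
Since $\chi_a$ vanishes on $\{t=a\}$, the function $\chi_a\mathbf 1_{A_i}$ lies in $H_0^1(A_i)$. Apply Lemma~\ref{key} to each of these functions and add the results. By \eqref{additive} we get $\int\chi_a^2d\mu-E(\chi_a)\leq\kappa S$. As $\chi_a=1$ outside $B_a$, it follows that
$$
|\mu|\leq\kappa S+\mu(B_a)+\frac1TE_{B_a}(t).
$$
A given point lies in $B_a$ only for $a$ in an interval of length $2\sqrt T$. Averaging over $a\in(0,T)$ therefore yields
$$
|\mu|\leq\kappa S+\frac2{\sqrt T}\Big(|\mu|+\frac{E(t)}T\Big).
$$
The proposition follows from Lemma~\ref{weights}.
\end{proof}

\subsection{Gluing}\label{gluingsection}
Let $M$ be a compact surface with a finite set $P$ of marked points. Choose disjoint conformal charts $z$ centred at these points. The range of $z$ is the closed unit disc for an interior point. For a boundary point it is the closed upper half-disc, with the diameter corresponding to $\partial M$. Write $z=e^{-t+\sqrt{-1}\theta}$, so that $\theta$ runs over $\mathbb S^1$ or $[0,\pi]$, and set $t=0$ outside the charts. The domains
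$$
K_T=\{t\leq T\},\qquad T>0,
$$
exhaust $M\setminus P$, and
\begin{equation}\label{energyt}
E_{K_T}(t)\leq2\pi|P|\,T.
\end{equation}

\begin{proposition}\label{gluing}
Let $M=M_1\sqcup\dots\sqcup M_q$ be marked as above, each $M_i$ being connected with non-empty boundary. Let $\{c_n\}$ be conformal classes on $\Sigma$. Suppose that for every $T>0$ and $\kappa>1$ the domain $K_T$ has a $\kappa$-embedding into $(\Sigma,c_n)$ for all large $n$. Then
$$
\liminf_{n\to\infty}\sigma_k^*(\Sigma,c_n)\geq S_k(M_1,\ldots,M_q).
$$
\end{proposition}

\begin{proof}
Choose weights $\mu_i$ on $M_i$ with $\sum\ind\mu_i\leq k$, and let $\mu_T$ be the restriction of $\sum\mu_i$ to $K_T$. Then $\ind\mu_T\leq k$, and $|\mu_T|\to\sum|\mu_i|$ as $T\to\infty$. Fix $T$ and $\kappa>1$. For large $n$ let $f\colon K_{2T}\to(\Sigma,c_n)$ be a $\kappa$-embedding.

Let $u\in C^\infty(\Sigma)$. On each neck $N=\{T\leq t\leq2T\}$ write $u\circ f=b(t)+w(t,\theta)$, where $b$ is the mean value in $\theta$. Define a Lipschitz function $Xu$ on $M$ by
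$$
Xu=\begin{cases}
u\circ f&\text{on }K_T,\\
b+\eta w&\text{on }N,\text{ where }\eta=2-t/T,\\
b(2T)&\text{on the cap }\{t\geq2T\}\text{ adjacent to }N.
\end{cases}
$$
Both $w$ and $\eta w$ have zero mean in $\theta$, so both are orthogonal to $b$ with respect to $E_N$. Wirtinger's inequality $\int w^2d\theta\leq\int(\partial_\theta w)^2d\theta$ holds on $\mathbb S^1$ and on $[0,\pi]$. It gives $E_N(\eta w)\leq(1+1/T)^2E_N(w)$. Consequently
$$
E(Xu)\leq(1+1/T)^2E_{K_{2T}}(u\circ f)\leq\lambda E(u),\qquad\lambda=\kappa(1+1/T)^2.
$$
Since $Xu=u\circ f$ on $K_T$, the weight $\nu=\lambda^{-1}f_*\mu_T$ satisfies $Q_{\mu_T}(Xu)\leq\lambda Q_\nu(u)$. By \eqref{compare}, $\ind\nu\leq k$. Hence $\sigma_k^*(\Sigma,c_n)\geq|\mu_T|/\lambda$ for all large $n$. Let $n\to\infty$, then $\kappa\to1$ and $T\to\infty$. Finally take the supremum over the $\mu_i$, using Lemma~\ref{weights}.
\end{proof}

\section{Geometric background}\label{geometry}

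\subsection{Two embeddings}
A \textit{boundary annulus} is an annular domain in $\Sigma$ which meets $\partial\Sigma$ exactly in one of its two boundary circles. A \textit{boundary rectangle} is a rectangular domain which meets $\partial\Sigma$ exactly in two opposite sides.

\begin{lemma}\label{embeddings}
Fix any conformal class on $\Sigma$.
\begin{enumerate}[(i)]
\item Every boundary annulus and every boundary rectangle has a $1$-embedding into $\D$.
\item Mark one boundary point of $\D$. Then for every $T$ the domain $K_T\subset\D$ has a $1$-embedding into $\Sigma$ with image in any prescribed neighbourhood of a point of $\partial\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Attach a disc to the inner circle of the annulus, or half-discs to the two inner sides of the rectangle. This gives a smooth disc whose boundary contains the part that lay on $\partial\Sigma$. Extend the metric to this disc and uniformize.

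(ii) Identify $\D$ with $\{\im z\geq0\}\cup\{\infty\}$, marked at $0$ and with $z$ as the chart. Then $K_T$ is given by $|z|\geq e^{-T}$. For small $\delta>0$ the map $z\mapsto-\delta/z$ takes it onto an arbitrarily small half-disc, which we place in a conformal boundary chart of $\Sigma$.
\end{proof}

Part (ii), Proposition~\ref{gluing} for a constant sequence, and Theorem~\ref{disc} reprove the known bound \cite{Pe}
\begin{equation}\label{lower}
\sigma_k^*(\Sigma,c)\geq2\pi k\qquad\text{for every }c.
\end{equation}

\subsection{Surfaces of negative Euler characteristic}
Here each class $c_n$ contains a hyperbolic metric $h_n$ with geodesic boundary. As in \cite[Section 4]{Me}, the statement that $c_n\to c_\infty$ is a degenerating sequence means the following.
\begin{enumerate}[(a)]
\item There are disjoint simple $h_n$-geodesics $\gamma_1^n,\ldots,\gamma_s^n$ whose lengths tend to $0$. Among them $s_1$ are components of $\partial\Sigma$, $s_2$ are arcs orthogonal to $\partial\Sigma$ at both ends, and the others are closed curves in the interior.
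\item There are a compact surface $\widehat{\Sigma_\infty}$ with a conformal class $c_\infty$, a finite set $P\subset\widehat{\Sigma_\infty}$ and diffeomorphisms
$$
\Psi_n\colon\widehat{\Sigma_\infty}\setminus P\to\Sigma\setminus(\gamma_1^n\cup\dots\cup\gamma_s^n)
$$
such that $\Psi_n^*h_n$ converges in $C^\infty_{\mathrm{loc}}$ to a metric in the class $c_\infty$.
\end{enumerate}
This is Deligne--Mumford convergence of the doubled surfaces, see \cite{Hu,Se}. The points of $P$ correspond to the sides of the geodesics. Those on $\partial\widehat{\Sigma_\infty}$ correspond to the sides of the arcs.

Define $t$ and $K_T$ on $(\widehat{\Sigma_\infty},P)$ as in Section~\ref{gluingsection}. The convergence in (b) is uniform on $K_T$. Hence for every $T>0$ and $\kappa>1$, and for all large $n$,
\begin{equation}\label{close}
\kappa^{-1}E_B(u\circ\Psi_n)\leq E_{\Psi_n(B)}(u)\leq\kappa E_B(u\circ\Psi_n)
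\end{equation}
for all domains $B\subset K_T$ and all Lipschitz functions $u$ on $\Psi_n(B)$. The energies are taken in $c_\infty$ and $c_n$ respectively. About the rest of $\Sigma$ we need only topological information.

\begin{lemma}\label{thin}
For every $a>0$ and every $n$, exactly $s_1+s_2$ components of the closure of $\Sigma\setminus\Psi_n(K_a)$ meet $\partial\Sigma$. Of these, $s_1$ are boundary annuli and $s_2$ are boundary rectangles.
\end{lemma}

\begin{proof}
Cut $\Sigma$ open along the geodesics. The part $\{t\geq a\}$ of a punctured chart is $[a,\infty)\times\mathbb S^1$ or $[a,\infty)\times[0,\pi]$. Its image under $\Psi_n$, together with the corresponding side of a geodesic, is a compact neighbourhood of that side in the cut surface. By the classification of surfaces this neighbourhood is an annulus or a rectangle, respectively. Now undo the cuts. A boundary geodesic has one side and gives a boundary annulus. An arc has two sides, and the two rectangles join to form a boundary rectangle. An interior geodesic gives an annulus or a M\"obius band disjoint from $\partial\Sigma$.
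\end{proof}

\subsection{Surfaces of zero Euler characteristic}\label{flat}
On the cylinder and the M\"obius band, $c_n$ contains a flat metric with geodesic boundary. After rescaling, a degenerating sequence has one of two forms, in both of which $T_n\to\infty$.
\begin{enumerate}[(a)]
\item The boundary collapses. The cylinder is $[0,T_n]\times\mathbb S^1$, and the M\"obius band is its quotient by $(T_n,\theta)\sim(T_n,\theta+\pi)$.
\item An arc collapses. The surface is $[-T_n,T_n]\times[0,\pi]$ with the sides $\{\pm T_n\}\times[0,\pi]$ glued, with or without a flip.
\end{enumerate}
Only discs occur on the right hand side of \eqref{limit}, which therefore equals $2\pi k$ by Theorem~\ref{disc}.

\section{Proof of Theorem \ref{main}}\label{proofmain}

\noindent{\bf Negative Euler characteristic.}
Let $M_1,\ldots,M_q$ be the list consisting of $(\Sigma_1,c_\infty),\ldots,(\Sigma_m,c_\infty)$ and $s_1+s_2$ copies of $\D$. The right hand side of \eqref{limit} is $S=S_k(M_1,\ldots,M_q)$.

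\subsection{Inequality $\geq$}
Mark the points of $P$ on each $\Sigma_i$, and one boundary point on each disc. Fix $T>0$ and $\kappa>1$. By \eqref{close}, for large $n$ the map $\Psi_n$ is a $\kappa$-embedding of $K_T\cap(\Sigma_1\cup\dots\cup\Sigma_m)$ into $(\Sigma,c_n)$. If $s_1+s_2>0$, the open complement of its image meets $\partial\Sigma$, since it contains the collapsing geodesics. By Lemma~\ref{embeddings}(ii), the domains $K_T$ of the $s_1+s_2$ discs have $1$-embeddings into this complement with disjoint images. Proposition~\ref{gluing} gives
$$
\liminf_{n\to\infty}\sigma_k^*(\Sigma,c_n)\geq S.
$$

\subsection{Inequality $\leq$}
Fix $T>4$ and $\kappa>1$, and take $n$ so large that \eqref{close} holds. Define a Lipschitz function $t_n\colon\Sigma\to[0,T]$ by $t_n=t\circ\Psi_n^{-1}$ on $\Psi_n(K_T)$ and $t_n=T$ elsewhere. By \eqref{energyt} and \eqref{close},
$$
E(t_n)\leq2\pi\kappa|P|\,T.
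$$
For $a\in(0,T)$ the level set $\{t_n=a\}$ cuts $\Sigma$ into domains. Those which meet $\partial\Sigma$ are of two kinds:
\begin{itemize}
\item the $m$ domains $\Psi_n(K_a\cap\Sigma_i)$, which are $\kappa$-embedded into $(\Sigma_i,c_\infty)$ by $\Psi_n^{-1}$, thanks to \eqref{close};
\item the $s_1+s_2$ domains of Lemma~\ref{thin}, which have $1$-embeddings into $\D$ by Lemma~\ref{embeddings}(i).
\end{itemize}
Proposition~\ref{cutting} therefore applies, and for all large $n$
$$
\Big(1-\frac2{\sqrt T}\Big)\sigma_k^*(\Sigma,c_n)\leq\kappa S+\frac{4\pi\kappa|P|}{\sqrt T}.
$$
Letting $n\to\infty$, and then $\kappa\to1$ and $T\to\infty$, we conclude that
$$
\limsup_{n\to\infty}\sigma_k^*(\Sigma,c_n)\leq S.
$$

\medskip

\noindent{\bf Zero Euler characteristic.}
In both models of Section~\ref{flat}, let $t$ be the absolute value of the first coordinate. It takes values in $[0,T_n]$, and $E(t)=2\pi T_n$. For $a\in(0,T_n)$, the pieces cut out by $\{t=a\}$ which meet $\partial\Sigma$ are one or two boundary annuli in case (a), and two boundary rectangles in case (b). By Lemma~\ref{embeddings}(i), Proposition~\ref{cutting} and Theorem~\ref{disc},
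$$
\Big(1-\frac2{\sqrt{T_n}}\Big)\sigma_k^*(\Sigma,c_n)\leq2\pi k+\frac{4\pi}{\sqrt{T_n}}
$$
as soon as $T_n>4$. Together with \eqref{lower}, this shows that $\sigma_k^*(\Sigma,c_n)\to2\pi k$.

The disc has no degenerating sequences, so all cases have been covered. \qed

\section{Proof of Theorem \ref{invariant}}\label{proofinvariant}

The lower bound is \eqref{lower}. Let $A_1,\ldots,A_l$ be the collars, with coordinates $(t,\theta)\in[0,T]\times\mathbb S^1$ and with $t=0$ on $\partial\Sigma$. The function $\chi_i=1-t/T$ belongs to $H_0^1(A_i)$, equals $1$ on $A_i\cap\partial\Sigma$ and has energy $2\pi/T$. Each $A_i$ is a boundary annulus, so it has a $1$-embedding into $\D$. For any weight $\mu$ with $\ind\mu\leq k$, Lemma~\ref{key}, Theorem~\ref{disc} and \eqref{additive} give
$$
|\mu|-\frac{2\pi l}T=\sum_{i=1}^l\Big(\int\chi_i^2d\mu-E(\chi_i)\Big)\leq2\pi\sum_{i=1}^l\ind(\mu,A_i)\leq2\pi k.
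$$
The upper bound now follows from Lemma~\ref{weights}.

For every $T$, any surface $\Sigma$ carries a metric with such collars: prescribe the product metric on a collar neighbourhood of $\partial\Sigma$ and extend it arbitrarily. Letting $T\to\infty$ and using \eqref{lower}, we obtain $I_k^\sigma(\Sigma)=2\pi k$. \qed

\end{document}
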